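\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\theenumi}{\textnormal{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\renewcommand{\emptyset}{\varnothing}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
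\newcommand{\rest}{{\restriction}}
\newcommand{\bv}[1]{[\![#1]\!]}

\begin{document}

\title{Stable rings and fields in continuous logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{stable theory ; continuous logic ; type-definable ring ;
  probability algebra ; metric valued field}
\subjclass[2020]{03C45 ; 03C60 ; 03C66}

\begin{abstract}
  We prove a Wedderburn--Artin theorem for rings which are
  type-definable in a stable continuous theory, and classify
  superstable metric rings modulo their radical.
  We also show that a stable valued division ring with dense value
  group is an algebraically closed field.
\end{abstract}

\maketitle

\section*{Introduction}

Generic types and connected components of stable groups were
transferred to continuous logic by Ben Yaacov \cite{Ben10a}.
In classical logic such tools serve to show that stability forces
algebraic structure.
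Thus a stable ring is, modulo its radical, a finite product of matrix
rings over division rings \cite{CR76,BR77}, and a superstable division
ring is a finite or algebraically closed field
\cite{Mac71,CS80,Che78}.
Continuous logic has two sources of stable rings with no classical
counterpart.
One is randomisation \cite{BK09}, which yields rings of random
variables with values in a stable field.
The other is the theory $ACMVF$ of algebraically closed metric valued
fields \cite{Ben14}, in which the valuation ring is type-definable and
its maximal ideal is not.

In those examples the measure or the valuation is supplied in advance.
Our aim is to go in the opposite direction, starting from stability and
an arbitrary metric.
Let $R$ be a unital ring, type-definable in a stable continuous theory,
and let $J$ be its Jacobson radical.
We prove the following.
\begin{enumerate}
\item The ring $R/J$ is a countable product of matrix rings over
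  division rings and over \emph{random} division rings.
  If a factor of the second kind occurs, then $R$ contains a
  type-definable atomless probability algebra
  (Theorem~\ref{thm:Wedderburn}).
\item If $R$ is commutative, then it is the product of a ring whose
  idempotents form an atomless probability algebra and of countably
  many Henselian local rings.
  Each of these either has a type-definable maximal ideal, as in
  classical logic, or has a separably closed residue field
  (Theorem~\ref{thm:Trichotomy}).
\item If $R$ is definable, then almost all the division rings involved
  in $R/J$ are stable in the classical sense.
  If in addition the theory is superstable, then they are finite or
  algebraically closed fields (Theorem~\ref{thm:Fibres}).
\end{enumerate}
We also settle the analogue of the stable fields conjecture for
valuations which are not discrete.
A complete non Archimedean valued division ring with dense value group
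is stable if and only if it is commutative and algebraically closed
(Theorem~\ref{thm:Valued}).
In other words, $ACMVF$ provides the only such examples.
For the classical conjecture see the survey \cite{CFTY}, as well as the
preprint \cite{New}, which announces a new kind of stable field.

Apart from the classical theorems quoted above, the closest earlier
results known to us are the instability of matrix algebras of unbounded
size with the rank metric, due to Lupini \cite{Lup}, and the theorem of
Johnson, Tran, Walsberg and Ye that large stable fields are separably
closed \cite{JTWY24}.
We borrow an argument from each.
The measure is obtained from the theorem of Kalton and Roberts on
submeasures \cite{KR83}.
Our methods need the unit of the ring, and they do not yield a
structure theorem for stable metric groups, even Abelian ones.
We also do not know whether the residue ring of a type-definable local
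ring must be commutative when its maximal ideal is not type-definable.

Our notation is that of \cite{BU10,Ben10a}.
We fix a complete stable continuous theory $T$ and a monster model
$\fM$, including whichever imaginary sorts we need.
Type-definable sets are identified with their sets of realisations in
$\fM$.
Rings are associative and unital, and \emph{countable} includes finite.

\section{Some reminders}

We list here the results which are used without proof in the main part
of the argument.
The first two are the only ones which involve stability.

\begin{fct}[{\cite{BU10}, \cite[Sections~3 and~4]{Ben10a}}]
  \label{fct:Stable}
  \begin{enumerate}
  \item Every indiscernible sequence is an indiscernible set.
    Hence, if $X$ and $Y$ are disjoint type-definable sets, there is no
    infinite sequence $(c_i)$ such that $(c_i,c_j) \in X$ and
    $(c_j,c_i) \in Y$ for all $i<j$.
  \item Let $(a_i)_{i \in I}$ be a family in a model $M$, let $\cU$ be
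    an ultrafilter on $I$, and let $p = \lim_\cU \tp(a_i/\fM)$.
    Then $p$ does not fork over $M$, and any sequence $(b_n)$ such that
    $b_n \vDash p\rest_{Mb_{<n}}$ is indiscernible over $M$.
  \end{enumerate}
\end{fct}

\begin{fct}[{\cite[Section~6]{Ben10a}}]
  \label{fct:Generic}
  A type-definable group $G$ has a least type-definable subgroup of
  bounded index, $G^0$.
  If $G = G^0$, then $G$ has exactly one generic type over each set
  containing its parameters.
  Non forking extensions of generic types are generic, and genericity
  over $A$ is preserved by translations and automorphisms of $G$ which
  are definable over $A$.
\end{fct}

A \emph{submeasure} on a Boolean algebra is a monotone sub-additive
function $\theta$ with values in $[0,\infty)$ such that
$\theta(0) = 0$.
It is \emph{uniformly exhaustive} if for every $\varepsilon > 0$ there
is $n$ such that among any $n$ disjoint elements one satisfies
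$\theta < \varepsilon$.
Two submeasures $\theta$ and $\theta'$ are \emph{equivalent} if
$\theta(a_n) \to 0$ precisely when $\theta'(a_n) \to 0$.

\begin{fct}[Kalton and Roberts \cite{KR83}]
  \label{fct:KR}
  Every uniformly exhaustive submeasure is equivalent to a finitely
  additive measure.
\end{fct}

\begin{fct}[Ryll-Nardzewski \cite{Ryl67}]
  \label{fct:RN}
  A group of linear isometries of a Banach space has a fixed point in
  every non empty, invariant, weakly compact convex set.
\end{fct}

For idempotents $e$ and $f$ of a ring $A$ we write $e \leq f$ if
$e = ef = fe$.
They are \emph{equivalent}, in symbols $e \sim f$, if $e = xy$ and
$f = yx$ for some $x \in eAf$ and $y \in fAe$.
A decomposition of $e$ into $n$ equivalent orthogonal idempotents
$e_1,\ldots,e_n$ yields an isomorphism $eAe \cong M_n(e_1Ae_1)$.

\begin{fct}[{\cite[Section~21]{Lam01}}]
  \label{fct:Lift}
  Let $A$ be a ring with Jacobson radical $J$.
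  The radical of $eAe$ is $eJe$ for every idempotent $e$.
  Idempotents which are equivalent modulo $J$ are equivalent.
  If every idempotent of $A/J$ lifts to one of $A$, then finite
  orthogonal families of idempotents lift to orthogonal families.
\end{fct}

\section{Chain conditions and idempotents}

From now on $R$ denotes a non zero type-definable ring, whose
parameters we name in the language.
Its operations are uniformly continuous.
Images of type-definable sets under polynomial maps are type-definable,
and in particular metrically closed.
This applies to the right ideals $xR$, and similarly the group of units
$R^\times$ is type-definable.

\begin{dfn}
  The \emph{size} of $x \in R$ is
  $\|x\| = \sup_{a,b,c \in R} \, d(axb+c,c)$.
\end{dfn}

It is immediate that
\begin{gather}
  \label{eq:Size}
  \|x+y\| \leq \|x\| + \|y\|, \qquad \|axb\| \leq \|x\|.
\end{gather}
We have $d(x,y) \leq \|x-y\|$, so by uniform continuity $\|x-y\|$ is a
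complete metric on $R$, uniformly equivalent to $d$.
It is invariant under $\Aut(\fM)$, but we do not claim that it is
definable.
Say that $x$ is \emph{topologically nilpotent} if $x^n \to 0$.
Since $\|x^n + \cdots + x^m\| \leq \|x^n\|$, the geometric series of
such an element converges, and $1-x$ is a unit.

The next lemma is a metric form of the argument of Baldwin and Saxl
\cite{BS76}.

\begin{lem}
  \label{lem:Chain}
  Let $\beta(x,y)$ be either $xy$ or $[x,y] = xy-yx$, and let
  $\varepsilon > 0$.
  Then there is a finite bound on the length of sequences $(a_i,b_i)$
  in $R$ such that $\beta(a_i,b_j) = 0$ for all $i<j$ and
  $\|\beta(a_i,b_i)\| \geq \varepsilon$ for all $i$.
\end{lem}
\begin{proof}
  Choose $\delta > 0$ such that $\|z\| \geq \varepsilon$ implies
  $d(z,0) \geq \delta$.
  If there is no bound, compactness provides an infinite indiscernible
  sequence with $\beta(a_i,b_j) = 0$ for $i<j$ and
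  $d\bigl( \beta(a_i,b_i),0 \bigr) \geq \delta$.
  It is an indiscernible set, so $\beta(a_i,b_j) = 0$ whenever
  $i \neq j$.
  Let $c_j = b_0 + \cdots + b_j$.
  Then $\beta(a_i,c_j)$ is equal to $\beta(a_i,b_i)$ for $i<j$ and to
  zero for $i>j$, contradicting Fact~\ref{fct:Stable}.
\end{proof}

\begin{lem}
  \label{lem:Sum}
  For each $\varepsilon > 0$ there is a finite bound on the number of
  orthogonal idempotents of size at least $\varepsilon$.
  Every orthogonal family $(e_i)$ of non zero idempotents is countable,
  and $\sum e_ix_i$ converges for every choice of $x_i \in R$.
  In particular, $\sum e_i$ is an idempotent which lies above each
  $e_i$.
\end{lem}
\begin{proof}
  The bound, and countability with it, follow from
  Lemma~\ref{lem:Chain} with $\beta = xy$ and $a_i = b_i$.
  For a finite set $F$ let $e_F = \sum_{i \in F} e_i$.
  Disjoint sets give orthogonal idempotents, so there is a finite set
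  $F_0$ such that $\|e_F\| < \varepsilon$ whenever
  $F \cap F_0 = \emptyset$.
  As $\sum_{i \in F} e_ix_i = e_F \sum_{i \in F} e_ix_i$, the Cauchy
  criterion holds.
\end{proof}

\begin{lem}
  \label{lem:Hull}
  Every small set $A \subseteq R$ of pairwise commuting elements is
  contained in a commutative type-definable subring.
\end{lem}
\begin{proof}
  Let $C$ be the centraliser of $A$ and let $Z$ be the centraliser of
  $C$.
  Then $A \subseteq Z \subseteq C$, so $Z$ is a commutative subring.
  For $\varepsilon > 0$ take a sequence $(a_i,b_i)$ as in
  Lemma~\ref{lem:Chain}, with $\beta = [x,y]$ and $a_i \in C$, of
  maximal length.
  If $z$ commutes with all the $a_i$, then $\|[a,z]\| < \varepsilon$
  for all $a \in C$, since otherwise we could append $(a,z)$.
  Letting $\varepsilon$ range over $\{2^{-n}\}$ we see that $Z$ is the
  centraliser of a countable set.
\end{proof}

We can now prove a form of Fitting's Lemma.
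Its classical counterpart is the strong $\pi$-regularity of
type-definable semigroups in stable theories \cite{Hal18}.

\begin{prp}
  \label{prp:Fitting}
  For every $x \in R$ there is an idempotent $e \in xR$, commuting with
  $x$, such that $x(1-e)$ is topologically nilpotent.
\end{prp}
\begin{proof}
  Let $Z \ni x$ be a commutative subring, type-definable over a model
  $M \ni x$.
  Let $p = \lim_\cU \tp(x^n/\fM)$, where $\cU$ is a non principal
  ultrafilter on $\bN$.
  Take $y_0 \vDash p\rest_M$ and $y_1 \vDash p\rest_{My_0}$.

  For each $k$, almost all powers of $x$ lie in $x^{2k}Z$, so
  $y_0 \in x^{2k}Z$.
  Thus the closed condition $y_0 \in y^2Z$ holds whenever $y$ is a
  power of $x$, and therefore $y_0 \in y_1^2Z$.
  By Fact~\ref{fct:Stable} we also have $y_1 \in y_0^2Z$.
  It follows that $y_0 = y_0^2z$ for some $z \in Z$.
  Then $e = y_0z$ is an idempotent, and
  $y_1 \in eZ = y_0Z \subseteq xZ$.

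  Being the only idempotent of $Z$ which generates $y_0Z$, the element
  $e$ is definable over $My_0$.
  Hence $y_1(1-e) = 0$ implies that $x^n(1-e) \to 0$ along $\cU$.
  The sequence $\|x^n(1-e)\|$ is non increasing, so it tends to zero.
\end{proof}

\section{Type-definable Boolean algebras}

We view Boolean algebras as rings, with symmetric difference for
addition.
The following shows that there is essentially one way to metrise a
Boolean algebra stably.

\begin{thm}
  \label{thm:Boolean}
  Let $B$ be a non trivial Boolean algebra, type-definable over
  $\emptyset$.
  Then $B$ carries a probability measure $\mu$ which is a definable
  predicate over $\emptyset$, such that $\mu(a+b)$ is uniformly
  equivalent to $d(a,b)$.
  Thus $(B,\mu)$ is a type-definable probability algebra.
\end{thm}
\begin{proof}
  By \eqref{eq:Size} and Lemma~\ref{lem:Sum}, the size is a uniformly
  exhaustive submeasure on $B$.
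  By Fact~\ref{fct:KR} it is equivalent to a finitely additive
  probability measure $\mu_0$.
  Since $B$ is complete for the metric $\mu_0(a+b)$, the pair
  $(B,\mu_0)$ is a probability algebra.

  Let us first make the measure invariant.
  By the Radon--Nikodym Theorem, $L^1(B,\mu_0)$ is the space of
  additive real functions on $B$ which are continuous at zero, with the
  total variation norm.
  Therefore $\Aut(\fM)$ acts on it by linear isometries.
  Let $K$ be the closed convex hull of the orbit of $\mu_0$.
  For every $\varepsilon > 0$ there is $\delta > 0$ such that
  \begin{gather*}
    \|a\| \leq \delta \Longrightarrow \nu(a) \leq \varepsilon,
    \qquad
    \|a\| \geq \varepsilon \Longrightarrow \nu(a) \geq \delta
  \end{gather*}
  for $\nu = \mu_0$.
  As the size is invariant, the same holds for every $\nu \in K$.
  By the first implication $K$ is uniformly integrable, and hence
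  weakly compact.
  By Fact~\ref{fct:RN} it contains an invariant measure $\mu$, and the
  two implications show that $\mu$ is equivalent to the size.

  Now $\mu(a)$ depends only on $\tp(a)$, and we need to show that it
  does so continuously.
  Let $(a_i)_{i \in I}$ be a family in $B$, let $\cU$ be an ultrafilter
  on $I$, and let $p = \lim_\cU \tp(a_i)$.
  Let $f$ be the weak limit along $\cU$ of the indicators $\one_{a_i}$
  in $L^2(B,\mu)$, so $\int f \, d\mu = \lim_\cU \mu(a_i)$.
  Fix $\varepsilon > 0$ and a simple $[0,1]$-valued function $g$ such
  that $|f-g| \leq \varepsilon$.
  For $\bar x \in B^n$ consider the event
  \begin{gather*}
    E(\bar x) =
    \Bigl\{ \Bigl| \frac{1}{n} \sum_{k=1}^n \one_{x_k} - g \Bigr|
    > 2\varepsilon \Bigr\}.
  \end{gather*}
  It is a fixed Boolean term in $\bar x$ and the level sets of $g$.
  When we take $n$ successive limits along $\cU$ of
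  $\| \frac{1}{n} \sum_k (\one_{a_{i_k}} - f) \|_2^2$, the cross terms
  vanish, and the result is at most $1/n$.
  By Chebyshev's inequality,
  \begin{gather*}
    \lim_{i_1 \to \cU} \cdots \lim_{i_n \to \cU}
    \mu\bigl( E(a_{i_1},\ldots,a_{i_n}) \bigr)
    \leq \frac{1}{n\varepsilon^2}.
  \end{gather*}
  Choose $\delta > 0$ such that $d(c,0) \leq \delta$ implies
  $\mu(c) \leq \varepsilon$, and then $n$ such that
  $\mu(c) \leq 2/(n\varepsilon^2)$ implies $d(c,0) \leq \delta$.
  Let $\bar b$ realise the iterated limit of the types of
  $(a_{i_1},\ldots,a_{i_n})$ over the level sets of $g$.
  Then each $b_k$ realises $p$, and $d(E(\bar b),0) \leq \delta$, so
  $\mu(E(\bar b)) \leq \varepsilon$.
  Integrating, we get $|\mu(p) - \int g \, d\mu| \leq 3\varepsilon$,
  whence $|\mu(p) - \lim_\cU \mu(a_i)| \leq 4\varepsilon$.
\end{proof}

\section{The quotient by the radical}

Let $J$ be the Jacobson radical of $R$, and let $\bar R = R/J$.
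The ideal $J$ need not be type-definable, so $\bar R$ need not live in
any imaginary sort, and we treat it as an abstract topological ring.
Recall that a ring is \emph{regular} if for every $x$ there is $y$ with
$xyx = x$, and \emph{reduced} if it has no non zero nilpotent elements.
In a reduced regular ring $S$ all idempotents are central, so they form
a Boolean algebra $B(S)$.
Each ideal $xS$ is then generated by a unique idempotent $s(x)$, the
\emph{support} of $x$.

\begin{dfn}
  A \emph{random division ring} is a reduced regular ring $S$, together
  with a strictly positive probability measure $\mu$ on $B(S)$, such
  that $S$ is complete for the metric $\mu\bigl( s(x-y) \bigr)$.
  It is \emph{atomless} if $B(S)$ is.
\end{dfn}

The basic example is the ring $L^0(\Omega,D)$ of random variables with
values in a countable division ring $D$, where the distance between two
variables is the probability that they differ.
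When $B(S) = \{0,1\}$ we obtain a division ring with the discrete
metric.

\begin{lem}
  \label{lem:Radical}
  \begin{enumerate}
  \item If $e$ is an idempotent and $y \in J$, then
    $\|e\| \leq \|e-y\|$.
  \item A right ideal with no non zero idempotents is contained in $J$.
  \item The ideal $J$ is metrically closed.
  \item Every closed right ideal $I$ contains an idempotent $e$ such
    that $(1-e)I \subseteq J$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The first item holds because $e = e(e-y)(1-y)^{-1}$.
  For the second, every member $x$ of such an ideal is topologically
  nilpotent by Proposition~\ref{prp:Fitting}, so $1-x$ is a unit.
  The third follows, since by the first item the closure of $J$
  contains no non zero idempotent.

  For the last item, take a maximal orthogonal family of non zero
  idempotents in $I$, and let $e \in I$ be its sum.
  Suppose that the right ideal $(1-e)I \subseteq I$ contains an
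  idempotent $f \neq 0$.
  Then $ef = 0$, so $f' = f(1-e)$ is an idempotent of $I$ orthogonal to
  $e$.
  It is not zero, since $f'f = f$, and this contradicts maximality.
  We conclude by the second item.
\end{proof}

Equip $\bar R$ with the size $\|\bar x\| = \inf_{y \in J} \|x-y\|$.
It satisfies \eqref{eq:Size} and induces a complete metric, and
$\|\bar e\| = \|e\|$ for every idempotent $e \in R$.

\begin{lem}
  \label{lem:Regular}
  The ring $\bar R$ is regular, and its idempotents lift to $R$.
  Every closed two-sided ideal of $\bar R$ is generated by a central
  idempotent.
\end{lem}
\begin{proof}
  Apply the last item of Lemma~\ref{lem:Radical} to $xR$.
  We obtain an idempotent $e = xy$ such that $x - xyx \in J$, which
  proves regularity.
  We also have $\bar e \bar R = \bar x \bar R$.
  If $\bar x$ is an idempotent, it is therefore the image of the
  idempotent $e + ex(1-e)$.

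  By the same item, a closed two-sided ideal of $\bar R$ has the form
  $z\bar R$ with $z$ idempotent.
  Since it is a left ideal, $(1-z)\bar Rz = 0$.
  If $x \in z\bar R(1-z)$ and $x = xyx$, then $x = x(1-z)yzx = 0$.
  Thus $z$ is central.
\end{proof}

Let us record some consequences.
Applying Fact~\ref{fct:Lift} to the type-definable ring $eRe$, we see
that every finite orthogonal decomposition of $\bar e$ lifts to one of
$e$, and that equivalent summands lift to equivalent summands.
In particular, the bound of Lemma~\ref{lem:Sum} is valid in $\bar R$,
and so is the rest of that lemma, with the same proof.

Equivalent idempotents have the same size.
If $(e_i)$ and $(f_i)$ are orthogonal families in $\bar R$ and
$e_i \sim f_i$ for all $i$, then $\sum e_i \sim \sum f_i$, since
Lemma~\ref{lem:Sum} allows us to add up the witnesses.
Finally, for idempotents $e,f \in \bar R$,
\begin{gather}
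  \label{eq:Compare}
  e\bar Rf \neq 0
  \quad \Longrightarrow \quad
  e' \sim f' \text{ for some non zero } e' \leq e, \ f' \leq f.
\end{gather}
Indeed, a non zero $x \in e\bar Rf$ can be written as $xyx$ with
$y \in f\bar Re$, and we take $e' = xy$ and $f' = yx$.

The exhaustion arguments in the next two lemmas are those of the type
decomposition of regular rings, see \cite{Goo91}.
The use of commuting matrix algebras to produce an order follows
\cite{FHS13,Lup}.

\begin{lem}
  \label{lem:Abelian}
  Below every non zero idempotent $e \in \bar R$ there is a non zero
  idempotent $f$ such that $f\bar Rf$ is reduced.
\end{lem}
\begin{proof}
  Suppose not, and let $0 \neq f \leq e$.
  There are $x,y \in f\bar Rf$ such that $x \neq 0$, $x^2 = 0$ and
  $x = xyx$.
  For the idempotent $g = xy$ we have $x \in g\bar R(f-g)$.
  By \eqref{eq:Compare} there are two non zero, orthogonal, equivalent
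  idempotents below $f$.
  Summing a maximal orthogonal family of such pairs, we find that every
  $f \leq e$ is the sum of two orthogonal equivalent idempotents.

  It follows that for every $k$ the idempotent $e$ is the sum of $2^k$
  orthogonal equivalent ones, and the same is true of a lift
  $\tilde e \in R$.
  Then $\tilde eR\tilde e$ is a ring of $2^k \times 2^k$ matrices, so
  it contains $k$ mutually commuting systems of $2 \times 2$ matrix
  units, each with identity $\tilde e$.
  Let $a_i$ and $b_i$ be the off-diagonal units of the $i$th system.
  Then $[a_i,b_j] = 0$ for $i \neq j$, while $[a_i,b_i]^2 = \tilde e$,
  so $\|[a_i,b_i]\| \geq \|\tilde e\|$.
  For $k$ large this contradicts Lemma~\ref{lem:Chain}.
\end{proof}

\begin{lem}
  \label{lem:Homogeneous}
  Below every non zero central idempotent $z \in \bar R$ there is a non
  zero central idempotent $z'$ such that $z'\bar R \cong M_n(S)$, where
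  $S$ is a reduced ring of the form $f\bar Rf$.
\end{lem}
\begin{proof}
  Take $0 \neq f \leq z$ such that $f\bar Rf$ is reduced.
  Let $f = f_1,\ldots,f_n$ be a maximal orthogonal family of
  idempotents equivalent to $f$.
  It is indeed finite, as all its members have the same size.
  Let $g = 1 - \sum f_i$.

  Choose a maximal family of pairs $h_j \sim k_j$ of non zero
  idempotents, such that the $h_j$ are orthogonal and lie below $f$,
  and the $k_j$ are orthogonal and lie below $g$.
  Let $h = \sum h_j$ and $k = \sum k_j$, so $h \sim k$.
  By maximality of the family $(f_i)$, the idempotent $u = f-h$ is not
  zero.
  By \eqref{eq:Compare} we have $u\bar R(g-k) = 0$.
  Since $u$ is central in $f\bar Rf$ we also have $u\bar Rh = 0$, and
  hence $u\bar Rk = 0$.
  Thus $u\bar Rg = 0$.

  Let $z'$ be the central idempotent generating the closure of the
  ideal $\bar Ru\bar R$.
  Then $0 \neq z' \leq z$ and $z'g = 0$.
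  Therefore $z'$ is the sum of the orthogonal equivalent idempotents
  $z'f_i$, and $z'\bar R \cong M_n(z'f\bar Rf)$.
\end{proof}

\begin{thm}
  \label{thm:Wedderburn}
  Let $R$ be a ring which is type-definable in a stable continuous
  theory.
  Then its radical $J$ is closed, idempotents lift modulo $J$, and
  there is an isomorphism of topological rings
  \begin{gather*}
    R/J \cong \prod_{i \in I} M_{n_i}(S_i),
  \end{gather*}
  where $I$ is countable and each $S_i$ is either a discrete division
  ring or an atomless random division ring.

  Moreover, if some $S_i$ is of the second kind, then some commuting
  family of idempotents of $R$ forms a type-definable atomless
  probability algebra.
\end{thm}
\begin{proof}
  Take a maximal orthogonal family $(z_i)$ of central idempotents as in
  Lemma~\ref{lem:Homogeneous}.
  It is countable, and its sum is $1$.
  By Lemma~\ref{lem:Sum}, summation is a ring isomorphism
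  $\prod z_i\bar R \to \bar R$.
  It is a homeomorphism, because the size of a tail of the sum is
  bounded by that of the corresponding tail of $\sum z_i$.
  The isomorphisms $z_i\bar R \cong M_{n_i}(S_i)$ are homeomorphisms by
  \eqref{eq:Size}.

  Each $S = S_i$ is reduced, regular and closed in $\bar R$, and
  $\|x\| = \|s(x)\|$ for all $x \in S$.
  The size is a uniformly exhaustive submeasure on $B(S)$.
  By Fact~\ref{fct:KR} it is equivalent to a probability measure $\mu$,
  so $(S,\mu)$ is a random division ring with the same uniform
  structure.
  Splitting off the atoms of $B(S)$ gives the required decomposition.

  Suppose now that $S$ is atomless.
  Halving its unit repeatedly, we obtain a binary tree of idempotents
  whose sizes tend to zero uniformly with the level.
  Lift it, level by level, to idempotents
  $(e_\sigma)_{\sigma \in 2^{<\omega}}$ of $R$ such that $e_\sigma$ is
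  the orthogonal sum of $e_{\sigma 0}$ and $e_{\sigma 1}$.
  The lifts have the same sizes, and they commute.
  By Lemma~\ref{lem:Hull} they lie in a commutative type-definable
  subring $Z$.
  The idempotents of $Z$ below $e_\emptyset$ form a type-definable
  Boolean algebra.
  It has finite partitions into elements of arbitrarily small size, so
  it is atomless.
  After naming its parameters we may apply Theorem~\ref{thm:Boolean}.
\end{proof}

\begin{cor}
  If $R$ has no closed two-sided ideals other than $0$ and $R$, then it
  is a matrix ring over a division ring, and its metric is discrete.
  If $T$ has no type-definable atomless probability algebra, then $R/J$
  is a countable product of simple Artinian rings.
\end{cor}

\section{Local rings and generic types}

Assume that $R$ is local, and write $\fm = J$ and $k = R/\fm$.
By Proposition~\ref{prp:Fitting}, every member of $\fm$ is
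topologically nilpotent.
The complement of $\fm$ in $R$ is type-definable.
If $\fm$ is type-definable too, then equality in $k$ is a
$\{0,1\}$-valued definable predicate on $R$, just as it is for a local
ring definable in classical logic.
We are interested in the other case.

\begin{dfn}
  A type-definable local ring is \emph{dense} if its maximal ideal is
  not type-definable.
\end{dfn}

The valuation ring in $ACMVF$ is dense.
In general, $R$ is dense precisely when there are a small family $(t_i)$
in $\fm$ and an ultrafilter $\cU$ such that
$q = \lim_\cU \tp(t_i/\fM)$ is the type of a unit.
We write $\fm^{(n)}$ for the Cartesian power.

\begin{lem}
  \label{lem:Dense}
  Assume that $R$ is dense.
  Then any two type-definable subsets of $R^n$, each of which contains
  a coset of $\fm^{(n)}$, have a common point.
\end{lem}
\begin{proof}
  Let $(t_i)$ and $q$ be as above.
  We first show that $(R,+)$ is connected.
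  Choose a long sequence $(u_\alpha)$, where $u_\alpha$ realises the
  restriction of $q$ to $u_{<\alpha}$.
  Each $u_\beta$ is a unit, so $u_\beta - t_i$ is a unit for all $i$,
  and therefore $u_\beta - u_\alpha$ is a unit for $\alpha > \beta$.
  Thus $\fm$ has unbounded index, and the connected component $R^0$
  contains a unit.
  Multiplication by a unit is a definable automorphism of $(R,+)$, so
  it preserves $R^0$.
  Hence $R^0$ contains all the units, and these generate $(R,+)$.
  It follows that $R^n$ is connected as well, so it has a unique
  generic type.

  Now let $X \supseteq a + \fm^{(n)}$ be type-definable over a model
  $M$ which contains $a$ and the $t_i$.
  Let $g \in R^n$ be generic over $M$, and let $t \vDash q\rest_{Mg}$.
  Since $a + t_ig \in X$ for all $i$, we have $a + tg \in X$.
  On the other hand, $t$ and $g$ are independent over $M$, so $g$ is
  generic over $Mt$.
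  As $t$ is a unit, $a+tg$ is generic too.
  Thus $X$ contains every generic point over $M$, and the lemma
  follows.
\end{proof}

\begin{lem}
  \label{lem:Newton}
  Assume that $R$ is commutative and local.
  Let $F\colon R^n \to R^n$ be a polynomial map whose Jacobian matrix
  $F'(a)$ is invertible.
  Then $F(a + \fm^{(n)}) = F(a) + \fm^{(n)}$.
  In particular, $R$ is Henselian.
\end{lem}
\begin{proof}
  One inclusion is clear.
  For the other, let $w \in \fm^{(n)}$, and let $I$ be the ideal
  generated by its coordinates.
  We have $I^{nm} \subseteq \sum_j w_j^mR$, so every member of $I^{nm}$
  has size at most $\sum_j \|w_j^m\|$, which tends to zero.
  Let $h_0 = 0$ and
  \begin{gather*}
    h_{m+1} = h_m + F'(a)^{-1}\bigl( F(a) + w - F(a+h_m) \bigr).
  \end{gather*}
  By induction, the coordinates of $h_m$ lie in $I$ and those of
  $F(a) + w - F(a+h_m)$ lie in $I^{m+1}$.
  Thus for $m' > m$ the coordinates of $h_{m'} - h_m$ lie in $I^{m+1}$.
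  The sequence therefore converges to some $h \in \fm^{(n)}$, and
  $F(a+h) = F(a) + w$.
\end{proof}

The idea of showing that two disjoint \'etale images would both be
generic is taken from \cite{JTWY24}.
The theorem proved there does not apply to $k$, which we do not know to
be stable.

\begin{prp}
  \label{prp:SepClosed}
  The residue field of a dense commutative local ring is separably
  closed.
\end{prp}
\begin{proof}
  Suppose that $f \in R[X]$ is monic of degree $n \geq 2$, and that its
  reduction is separable and irreducible over $k$.
  We identify $R^n$ both with the set of monic polynomials of degree
  $n$ and with the algebra $R' = R[X]/(f)$.
  Let $F(x_1,\ldots,x_n) = \prod_j (Y - x_j)$, and for $y \in R'$ let
  $G(y)$ be the characteristic polynomial of multiplication by $y$.

  The Jacobian determinant of $F$ is $\pm \prod_{i<j} (x_i - x_j)$.
  We saw in the proof of Lemma~\ref{lem:Dense} that $k$ is infinite, so
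  this determinant is a unit at some point.
  Over the separable closure of $k$, the reduction of $G$ is
  $F \circ L$, where $L$ is the linear isomorphism which evaluates a
  polynomial at the $n$ roots of the reduction of $f$.
  The coordinates of $L(X)$ are distinct, so the Jacobian determinant
  of $G$ at $y = X$ is a unit.
  By Lemma~\ref{lem:Newton}, each of the type-definable sets
  \begin{gather*}
    F(R^n)
    \qquad \text{and} \qquad
    \bigl\{ G(y) \colon y \in R', \
    \operatorname{disc} G(y) \in R^\times \bigr\}
  \end{gather*}
  contains a coset of $\fm^{(n)}$.
  By Lemma~\ref{lem:Dense} they meet.

  We obtain an element of the field $R'/\fm R'$ whose characteristic
  polynomial has $n$ distinct roots in $k$.
  This is absurd, since that polynomial is a power of an irreducible
  one.
\end{proof}

For commutative rings we can now decompose $R$ itself, rather than
$R/J$.

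\begin{thm}
  \label{thm:Trichotomy}
  A commutative ring which is type-definable in a stable continuous
  theory is a countable product of type-definable rings, each of which
  is of one of the following kinds:
  \begin{enumerate}
  \item A Henselian local ring whose maximal ideal is type-definable.
  \item A dense Henselian local ring whose residue field is separably
    closed.
  \item A ring whose idempotents form an atomless probability algebra,
    with a definable measure, and whose quotient by the radical is an
    atomless random field.
  \end{enumerate}
\end{thm}
\begin{proof}
  The idempotents form a probability algebra by
  Theorem~\ref{thm:Boolean}.
  Decompose the ring along its atoms and the complement of their sum,
  using Lemma~\ref{lem:Sum}.
  In the factor given by an atom, every element is a unit or
  topologically nilpotent, by Proposition~\ref{prp:Fitting}.
  That factor is therefore local, and Lemma~\ref{lem:Newton} and
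  Proposition~\ref{prp:SepClosed} apply.
  In the remaining factor, if it is not zero, reduction modulo the
  radical is a size-preserving bijection on idempotents.
  The quotient is regular and commutative, hence reduced, and it is a
  random field as in the proof of Theorem~\ref{thm:Wedderburn}.
\end{proof}

\section{Valued division rings}

Let $D$ be a division ring, complete with respect to a multiplicative
non Archimedean absolute value.
As in \cite{Ben14}, we make it a bounded structure by adding a point at
infinity.
Let $x^* = 1/\max(1,|x|)$ and $\infty^* = 0$.
The distance on $D \cup \{\infty\}$ is given by
$d(x,y) = |x-y| \, x^*y^*$ and $d(x,\infty) = x^*$.
For each polynomial $P(\bar x)$ of degree $m$, with integer
coefficients and non commuting variables, we add the predicate
$|P(\bar x)| \prod_i (x_i^*)^{m+1}$, extended by zero at infinity.
We say that $D$ is \emph{stable} if this structure is.
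When $D$ is a field, these predicates are definable in the structure
$D\mathbf{P}^1$ of \cite{Ben14}.
The theorem below therefore holds for that structure too.

An ultrapower of $D \cup \{\infty\}$ is the structure associated to the
valued division ring of bounded families modulo null families.
It follows that all models of its theory are of the same form.
In this section $T$ is that theory, still assumed to be stable, and
$D$ is taken in the monster model.
We assume that the value group is dense in $\bR^{>0}$, so by saturation
it is all of $\bR^{>0}$.
Let $\cO = \{x \colon |x| \leq 1\}$ and $\fm = \{x \colon |x| < 1\}$.

The ring operations and the absolute value are definable on every
closed ball, and inversion is definable on every closed annulus around
zero.
By a \emph{rational map} we mean a composition of these operations and
of constants, on the set of points where all the inversions make sense.
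Its domain corresponds to an open set of types, and the map is
definable on every type-definable subset of its domain.

\begin{lem}
  \label{lem:Liouville}
  There is no rational map $F$, all of whose values lie in $\cO$, such
  that $F(W) \supseteq \fm$ for some type-definable subset $W$ of its
  domain.
\end{lem}
\begin{proof}
  Suppose that there is one.
  The set of $(\bar x,w)$ such that $w \in D$, the value $F(\bar x)$ is
  defined, and $|F(\bar x) - w| < 1$, corresponds to an open set of
  types.
  Projections between type spaces are open maps, so the same holds of
  its projection $Y$ on the last coordinate.
  In other words, the complement of $Y$ is type-definable.
  The set $F(W)$ is type-definable as well, and
  $\fm \subseteq F(W) \subseteq Y \subseteq \cO$.

  Choose $t_i \in D$ such that $|t_i|$ is a strictly increasing
  sequence in $[1/2,1]$.
  For $i<j$ we have $t_it_j^{-1} \in F(W)$ and $t_jt_i^{-1} \notin Y$.
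  This contradicts Fact~\ref{fct:Stable}.
\end{proof}

\begin{thm}
  \label{thm:Valued}
  A complete non Archimedean valued division ring with dense value
  group is stable if and only if it is an algebraically closed field.
\end{thm}
\begin{proof}
  Right to left is proved in \cite{Ben14}.
  For the converse we may work in the monster model, since the roots of
  a polynomial over a model are algebraic over that model and therefore
  belong to it.

  We start with commutativity.
  Suppose that $a \in D$ is not central.
  For $u \in D^\times$ let
  \begin{gather*}
    \delta(u) = |uau^{-1} - a| = |[u,a]| / |u|,
  \end{gather*}
  and let $\gamma = \sup_u \delta(u)$, so $0 < \gamma \leq |a|$.
  Conjugation is an isometry, whence
  $\delta(uv) \leq \max\bigl( \delta(u),\delta(v) \bigr)$.
  For every $r > 1$, each member of $D^\times$ is a product of members
  of the annulus $1/r \leq |u| \leq r$.
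  The supremum of $\delta$ on every such annulus is thus $\gamma$.
  By saturation there is $b$ such that $|b| = 1$ and
  $\delta(b) = \gamma$.
  Let $c = [b,a]$, so $|c| = \gamma$.
  Then the rational map
  \begin{gather*}
    F(u,v) = \bigl( (uau^{-1} - a) - (vav^{-1} - a)b \bigr) c^{-1}
  \end{gather*}
  takes all its values in $\cO$.

  Let $z \in \fm$.
  We have $uau^{-1} - a = [u,a]u^{-1}$ and $[zb,a] - [z,a]b = zc$.
  Using these, and the identity $(1+y)^{-1} = 1 - y(1+y)^{-1}$, we find
  that $F(1+zb,1+z) = z + E(z)$, where
  \begin{gather*}
    E(z) =
    \bigl( [z,a] \, z(1+z)^{-1} b - [zb,a] \, zb(1+zb)^{-1} \bigr)
    c^{-1}.
  \end{gather*}
  Consider the ball $|y| \leq r$, where $r < 1$.
  On this ball, the map $y \mapsto [y,a]$ is $\gamma$-Lipschitz and
  bounded by $\gamma r$, while $y \mapsto y(1+y)^{-1}$ is $1$-Lipschitz
  and bounded by $r$.
  Hence $E$ is $r$-Lipschitz and bounded by $r^2$ there.
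  If $|w| \leq r$, then $z \mapsto w - E(z)$ is a contraction of the
  ball, and its fixed point satisfies $F(1+zb,1+z) = w$.
  Thus $F(\cO^\times \times \cO^\times) \supseteq \fm$, contradicting
  Lemma~\ref{lem:Liouville}.

  So $D$ is a field.
  Suppose that $f \in D[X]$ is not constant and has no root.
  Since $|f(x)|$ tends to infinity with $|x|$, it attains its infimum,
  by saturation.
  Translating and dividing, we may assume that $f(0) = 1$ and
  $|f| \geq 1$ everywhere.
  Rescaling the variable, we may further assume that $f \in \cO[X]$ and
  that its reduction $\bar f$ is not constant.
  Then $\bar f$ has no root in the residue field.
  Let $h \in \cO[X]$ be a monic polynomial whose reduction is a scalar
  multiple of $\bar f$.
  Then $|h(x)| = \max(1,|x|)^{\deg h}$ for all $x \in D$, so the
  rational map $G(x) = x/h(x)$ takes all its values in $\cO$.
  For $w \in \fm$, the map $x \mapsto wh(x)$ is a contraction of $\cO$,
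  and its fixed point satisfies $G(x) = w$.
  Thus $G(\cO) \supseteq \fm$, contradicting Lemma~\ref{lem:Liouville}
  once more.
\end{proof}

\begin{rmk}
  The hypothesis on the value group is needed, since
  $\mathbb{Q}_p \cup \{\infty\}$ is compact, and therefore stable.
  Stability, on the other hand, was only used in the last line of
  Lemma~\ref{lem:Liouville}.
  If the value group is dense and $D$ is not an algebraically closed
  field, the proof provides, by Urysohn's Lemma, a definable predicate
  $\varphi$ with values in $[0,1]$ which is zero on $\fm$ and one
  outside $\cO$.
  The predicates $\varphi(xt_i^{-1})$ then form a decreasing chain, any
  two members of which are at uniform distance one.
  In other words, the theory has the strict order property.
\end{rmk}

\section{Definable rings and superstability}

We return to an arbitrary stable theory $T$, and assume that $R$ is a
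definable set, so that we may quantify over it.
This covers every metric ring whose own theory is stable.
By \cite{Ben10b} it also covers every type-definable ring in an
$\aleph_0$-stable theory.

\begin{prp}
  \label{prp:DefRadical}
  If $R$ is definable then so is $J$, and $R/J$ is an imaginary sort.
  In particular, a definable local ring is never dense.
\end{prp}
\begin{proof}
  The size is now a definable predicate, and so is
  $\varphi(y,z) = \inf_{r \in R} \|y - zr\|$.
  Let $x \in J$.
  For $i \geq j$ we have $\varphi(x^i,x^j) = 0$.
  For $i<j$ the element $1 - x^{j-i}r$ is always a unit, so
  $\varphi(x^i,x^j) = \|x^i\|$.
  Since $\varphi$ is stable, for every $\varepsilon > 0$ there is $n$
  such that $\|x^n\| \leq \varepsilon$ for all $x \in J$.

  For this $n$ let $\psi_\varepsilon(x) = \sup_{a \in R} \|(xa)^n\|$.
  Then $\psi_\varepsilon \leq \varepsilon$ on $J$.
  For any $x \in R$, the ideal $xR$ contains an idempotent $e$ with
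  $\bar e\bar R = \bar x\bar R$, so
  $\psi_\varepsilon(x) \geq \|e\| = \|\bar x\| \geq d(x,J)$.
  Thus $J$ is defined by the conditions
  $\psi_\varepsilon \leq \varepsilon$, and each of its metric
  neighbourhoods contains a logical one.
  This means that $J$ is definable.
  Therefore $\|\bar x - \bar y\|$ is a definable pseudo-metric on $R$.
\end{proof}

Let $S$ be one of the rings $S_i$ of Theorem~\ref{thm:Wedderburn}.
It has the form $f\bar Rf$, so it is a definable set once $f$ is named.
The support map $s$ has a type-definable graph, and is hence definable.
By Theorem~\ref{thm:Boolean} we may take the measure $\mu$ on
$B = B(S)$ to be definable as well.
Let $\Omega$ be the Stone space of $B$, with the Radon measure induced
by $\mu$.
The \emph{fibre} of $S$ at $\omega \in \Omega$ is the division ring
\begin{gather*}
  S_\omega = S / \{ x \colon s(x) \notin \omega \}.
\end{gather*}

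As in the theory of randomisations \cite{BK09}, every classical formula
$\varphi(\bar x)$ in the language of rings has a Boolean value
$\bv{\varphi(\bar x)} \in B$.
We let $\bv{P(\bar x) \neq 0} = s\bigl( P(\bar x) \bigr)$, interpret the
connectives in $B$, and let
$\bv{\exists y \, \varphi(\bar x,y)}
= \sup_{y \in S} \bv{\varphi(\bar x,y)}$.

\begin{lem}
  \label{lem:Boolean}
  The supremum above is always attained, and $S_\omega$ satisfies
  $\varphi(\bar x)$ if and only if $\bv{\varphi(\bar x)} \in \omega$.
  Each map $\bar x \mapsto \bv{\varphi(\bar x)}$ is definable.
\end{lem}
\begin{proof}
  Below an idempotent $e$, the value of a formula only depends on the
  products of its arguments with $e$.
  A supremum in $B$ is the supremum of a countable subfamily.
  It is therefore a disjoint sum of idempotents
  $e_j \leq \bv{\varphi(\bar x,y_j)}$, and it is attained at
  $y = \sum e_jy_j$.
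  The assertion about $S_\omega$ follows by induction on $\varphi$.
  So does definability.
  Indeed, $\bv{\exists y \, \varphi(\bar x,y)}$ is the unique element of
  the form $\bv{\varphi(\bar x,y)}$ whose measure is
  $\sup_{y} \mu \bv{\varphi(\bar x,y)}$, and this is a type-definable
  condition.
\end{proof}

Let $\Theta$ be the compact metrisable space of complete classical
theories of rings.
The map $\omega \mapsto \Th(S_\omega)$ is continuous, and we denote by
$\nu$ the image of $\mu$ on $\Theta$.
For a closed set $F \subseteq \Theta$ let $e_F \in B$ be the infimum of
the values $\bv{\sigma}$, where $\sigma$ ranges over the sentences which
hold throughout $F$.
Then $\mu(e_F) = \nu(F)$.
Following \cite{Ben10a}, we call $T$ \emph{superstable} if, for all
sufficiently large $\lambda$, type spaces over sets of size $\lambda$
have metric density character at most $\lambda$.
This property passes to imaginary sorts.

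\begin{thm}
  \label{thm:Fibres}
  Let $R$ be a ring which is definable in a stable continuous theory
  $T$, and write $R/J \cong \prod M_{n_i}(S_i)$ as in
  Theorem~\ref{thm:Wedderburn}.
  \begin{enumerate}
  \item Almost every fibre of each $S_i$ is a stable division ring in
    the sense of classical logic.
  \item If $T$ is superstable, then almost every fibre of each $S_i$ is
    a finite or algebraically closed field.
  \end{enumerate}
\end{thm}
\begin{proof}
  Let $S = S_i$, with notation as above.
  For a classical formula $\varphi(\bar x,\bar y)$, the set $F$ of
  theories in which $\varphi$ has the order property is closed.
  By Lemma~\ref{lem:Boolean} there are arbitrarily long finite
  sequences $(\bar a_j,\bar b_j)$ in $S$ such that
  $e_F \bv{\varphi(\bar a_j,\bar b_l)}$ is $e_F$ for $j<l$ and zero
  otherwise.
  Since $T$ is stable, $e_F = 0$.
  There are only countably many formulae, so the first item follows.

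  For the second, recall that a superstable division ring is a finite
  or algebraically closed field \cite{CS80,Che78}.
  It is thus enough to show that $\nu$-almost every theory is
  superstable.
  A stable theory which is not superstable has an infinite forking
  chain.
  Hence there are formulae $\varphi_n(x,\bar y_n)$ and integers $k_n$,
  for $n \geq 1$, for which it \emph{admits a tree}.
  By this we mean that some model contains tuples
  $(\bar b_\eta)_{\eta \in \bN^{<\omega}}$ such that:
  \begin{itemize}
  \item for every branch $\eta$, the set
    $\{\varphi_n(x,\bar b_{\eta\rest n})\}_{n \geq 1}$ is consistent;
  \item for every node $\eta$ of length $n-1$, the set
    $\{\varphi_n(x,\bar b_{\eta j})\}_j$ is $k_n$-inconsistent.
  \end{itemize}
  The pairs consisting of a theory and of a sequence
  $(\varphi_n,k_n)_n$ for which it admits a tree form a closed subset
  of $\Theta \times \bN^\bN$.
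  Its projection on $\Theta$ is analytic.
  Suppose, towards a contradiction, that it has positive measure.

  By the Jankov--von Neumann Selection Theorem and Lusin's Theorem (see
  \cite{Kec95}), the sequence can be chosen continuously on a closed
  set $F \subseteq \Theta$ with $c = \nu(F) > 0$.
  For each $n$, only finitely many pairs $(\varphi_n,k_n)$ then occur.
  We replace the formulae which occur, say $\varphi_{n,l}$, with the
  single formula $\bigvee_l (z_l \neq 0 \wedge \varphi_{n,l})$, where
  the $z_l$ are new parameter variables, and we replace the integers
  with their maximum.
  Now all the theories in $F$ admit a tree for one and the same
  sequence $(\varphi_n,k_n)_n$.

  Let $\lambda \geq 2^{\aleph_0}$ be a large cardinal of countable
  cofinality, so $\lambda^{\aleph_0} > \lambda$.
  The existence of any finite part of the tree is expressed by a
  sentence which holds throughout $F$.
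  By Lemma~\ref{lem:Boolean} and compactness, we can find in $S$ tuples
  $\bar b_\eta$ for $\eta \in \lambda^{<\omega}$ and elements $a_\eta$
  for $\eta \in \lambda^\omega$, such that
  \begin{gather*}
    e_F \leq \bv{\varphi_n(a_\eta,\bar b_{\eta\rest n})}
  \end{gather*}
  for all branches $\eta$ and all $n$, and such that each of the
  inconsistency statements has value at least $e_F$.

  Use the metric $\mu\bigl( s(x-y) \bigr)$ on $S$.
  By superstability there is $a \in S$ whose type over the tuples
  $\bar b_\eta$ lies within distance $c/2$ of that of $a_\eta$ for more
  than $\lambda$ branches $\eta$.
  For each of these branches and every $n$,
  \begin{gather*}
    \mu\bigl( e_F \bv{\varphi_n(a,\bar b_{\eta\rest n})} \bigr)
    \geq c/2.
  \end{gather*}
  However, by $k_n$-inconsistency, the sum of these measures over the
  immediate successors of a node of length $n-1$ is at most $k_nc$.
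  So the inequality holds for at most $2k_n$ of those successors.
  There are therefore at most $2^{\aleph_0}$ such branches, a
  contradiction.
\end{proof}

\begin{cor}
  Let $R$ be a ring which is definable in a superstable continuous
  theory.
  Then $R/J$ is a countable product of rings $M_n(S)$, where $S$ is
  either $L^0(\Omega,\bF_q)$, for a probability space $\Omega$ and a
  finite field $\bF_q$, or a random field over which every monic
  polynomial of positive degree has a root.
\end{cor}
\begin{proof}
  Each $S_i$ is commutative, since almost all its fibres are.
  Decompose it along the values of the sentences ``there are exactly
  $q$ elements'' and the complement of their sum.
  In the last factor almost every fibre is algebraically closed, so
  roots exist by Lemma~\ref{lem:Boolean}.
  By the same lemma, the factor corresponding to $q$ contains a copy of
  $\bF_q$.
  Each of its elements $x$ is then equal to
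  $\sum_{a \in \bF_q} a \bv{x = a}$.
\end{proof}

Each kind of factor does occur, since randomisations of
$\aleph_0$-stable theories are $\aleph_0$-stable \cite{BK09}.

\end{document}
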